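# The conjugacy problem for virtual braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conjugacy problem in the virtual braid group $VB_n$, and in each of its finite-index subgroups, for every $n$. Centralisers are finitely generated and computable. This follows from a combination theorem for conjugacy in Artin groups twisted by diagram automorphisms. We also prove the torsion conjecture of Gavazzi and Martin for $VB_n$.

## 1. Introduction

Kauffman's virtual braid group $VB_n$ [Ka] is generated by the braid generators $\sigma_1,\dots,\sigma_{n-1}$ and the Coxeter generators $\tau_1,\dots,\tau_{n-1}$ of $\mathfrak S_n$. They satisfy their usual relations, together with
$$\sigma_i\tau_j=\tau_j\sigma_i\quad(|i-j|\ge2),\qquad \tau_i\tau_j\sigma_i=\sigma_j\tau_i\tau_j\quad(|i-j|=1).$$
It splits as $KB_n\rtimes\mathfrak S_n$, where $KB_n$ is an Artin group. It is the virtual Artin group of type $A_{n-1}$ in the sense of [BPT].

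### Previous results

The word problem in $VB_n$ was solved by Godelle and Paris [GP]; see also [Ch, BCP]. This was extended to many virtual Artin groups in [BPT, GGP]. A recent preprint [OA] solves the word problem in all Artin groups and proves that intersections of parabolic subgroups are parabolic.

Less is known about conjugacy.

- It is decidable in Artin groups of spherical type [BS], of types $\tilde A$ and $\tilde C$ (see [Fr]), of dimension two [HO1], and of FC type [HO2]. For $n\ge4$, the group $KB_n$ is in none of these classes.
- Digne, Godelle and Michel [DGM] decide conjugacy between elements that are given inside standard parabolic subgroups with solvable conjugacy problem.
- Decidability need not pass to finite extensions or to finite-index subgroups [CoM]. Twisted versions are known for right-angled Artin groups [Cr] and some large-type groups [BV].
- It is decidable in Ocampo's universal virtual braid groups [Oc]. These are virtually right-angled Artin groups and have $VB_n$ as a quotient.

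To my knowledge, the conjugacy problem was open in $VB_n$, and even in $KB_n$, for every $n\ge4$.

### New results

**Theorem A.** *Let $H$ be a finite-index subgroup of $VB_n$, for example $VB_n$ itself or the pure virtual braid group. The conjugacy problem in $H$ is solvable. The centraliser of each element of $H$ is finitely generated, and a finite generating set can be computed. The same holds for the virtual Artin groups of types $B_n$, $F_4$, $H_3$ and $I_2(m)$.*

Let $A=A_S$ be the Artin group of a Coxeter matrix $(m_{st})$ on a finite set $S$. For $X\subseteq S$, the subgroup $A_X=\langle X\rangle$ is the Artin group of the restricted matrix (van der Lek). Its conjugates are the *parabolic subgroups*. Call $X$ a *clique* if $m_{st}<\infty$ for all $s,t\in X$. Let $\operatorname{Aut}(S)$ be the group of permutations of $S$ preserving the labels, and put $\widehat A=A\rtimes\operatorname{Aut}(S)$.

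Call $A$ *effective* if it has the following three properties.

- **(P)** The intersection of two parabolic subgroups is parabolic.
- **(D)** Given $X,Y\subseteq S$ and $g,h\in A$, one can decide whether $h\in A_XgA_Y$, and compute a finite generating set of $A_X\cap gA_Yg^{-1}$.
- **(C)** Given $x,y\in\widehat A$, one can decide whether they are conjugate by an element of $A$, and compute a finite generating set of $C_A(x)$.

Each of (D) and (C) includes the word problem.

**Theorem B.**

1. *If $A_X$ is effective for every irreducible clique $X\subseteq S$, then $A$ is effective.*
2. *Artin groups of spherical type, and of types $\tilde A_k$ and $\tilde C_k$ for $k\ge2$, are effective.*

Part 1 is an analogue for conjugacy of the Godelle–Paris reduction of the word problem to cliques. For braid groups, the double coset problem in (D) was solved in [KTT].

Gavazzi and Martin [GM] conjecture that every finite subgroup of a virtual Artin group is conjugate into its Coxeter subgroup. They prove this for locally reducible diagrams and note that it is unknown for $VB_n$.

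**Theorem C.** *Every finite subgroup of $VB_n$ is conjugate into $\mathfrak S_n$.*

### Method

The starting point is Cumplido's approach to conjugacy stability [Cu]. A conjugator must transport a canonical parabolic subgroup. Once that subgroup is standardised, the conjugator acts on it by an inner automorphism and a ribbon, and the ribbon only permutes generators.

Cumplido uses the smallest parabolic subgroup *containing* an element $x$. We apply the same idea to the largest parabolic subgroup *normalised* by $x$ inside a given one (Lemma 7). Actions on trees and on a cube complex supply the parabolic subgroup from which to start.

Property (P) holds for all Artin groups by [OA]. We include a short proof of the case we need, so that our theorems depend only on published results.

## 2. Residues and projections

Give $A$ the word metric $d$ of its Cayley graph, whose edges are $\{p,ps\}$. The group $\widehat A$ acts isometrically on $A$ by $(g,f)p=gf(p)$.

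A *residue* of *type* $X$ and *rank* $|X|$ is a coset $U=gA_X$. Its stabiliser in $A$ is $P_U=gA_Xg^{-1}$, which acts simply transitively on $U$. An *isomorphism* of residues is a map $gA_X\to hA_Y$ of the form $ga\mapsto hf(a)$, where $f$ is induced by a label-preserving bijection $X\to Y$. Thus the automorphisms of a residue of type $X$ form a copy of $\widehat{A_X}$. We apply statements about $A_X$ inside any residue of type $X$ by translation.

Let $\theta:A\to W$ be the map onto the Coxeter group. We use the following standard facts (see [AB, §2.3]).

- Each double coset $W_XvW_Y$ has a unique shortest element $w$. It is a subword of $v$, and $W_X\cap wW_Yw^{-1}=W_{X\cap wYw^{-1}}$.
- If $w$ is shortest in $W_Xw$ and $s\in S$, then either $ws$ is shortest in $W_Xws$, or $wsw^{-1}\in X$.

By [BP, Proposition 2.3], which builds on [GP, CP], there is a well-defined, computable map $\pi_X:A\to A_X$ given by $\pi_X(1)=1$ and the following rule. If $w$ is the shortest element of $W_X\theta(p)$, then
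$$\pi_X(ps^{\pm1})=\begin{cases}\pi_X(p)\,t^{\pm1}&\text{if }t=wsw^{-1}\in X,\\ \pi_X(p)&\text{otherwise.}\end{cases}\tag{1}$$
It is the identity on $A_X$. Induction on word length gives
$$\pi_X(ap)=\pi_X(a)\pi_X(p)\quad\text{and}\quad\theta(\pi_X(a))=\theta(a)\qquad\text{if }\theta(a)\in W_X.\tag{2}$$
For $R=gA_X$, put $\pi_R(p)=g\pi_X(g^{-1}p)$. By (2), this does not depend on the choice of $g$.

The next two lemmas are essentially known; compare [BP, DGM].

**Lemma 1.** *Let $R=gA_X$ and $U=hA_Y$.*

(a) *The map $\pi_R$ is a 1-Lipschitz retraction onto $R$, and $\pi_{xR}\circ x=x\circ\pi_R$ for $x\in\widehat A$.*

(b) *Let $w$ be shortest in $W_X\theta(g^{-1}h)W_Y$. Then $\pi_R(U)$ is a residue of type $X\cap wYw^{-1}$, and $\pi_R$ maps some residue $U_0\subseteq U$ isomorphically onto it.*

(c) *If $U$ meets $R$, then $\pi_R(U)=U\cap R$. This residue has type $X\cap Y$ and stabiliser $P_U\cap P_R$.*

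*Proof.* Part (a) follows from (1).

For (b), take $g=1$ and choose $h\in U$ with $\theta(h)\in W_Xw$. Put $X_0=X\cap wYw^{-1}$. For every $p\in U$, the shortest element of $W_X\theta(p)$ lies in $wW_Y$, by induction along a path from $h$. So every letter $t$ produced by (1) along an edge of $U$ lies in $X\cap wW_Yw^{-1}=X_0$. Hence $\pi_X(U)\subseteq\pi_X(h)A_{X_0}$. On $U_0=hA_{w^{-1}X_0w}$ the shortest element is always $w$, so (1) defines an isomorphism $U_0\to\pi_X(h)A_{X_0}$.

Part (c) is the case $g=h$. ∎

In particular, any two points of $R$ are joined by a geodesic in $R$, and $d(p,\pi_R(p))\le2d(p,R)$.

The following lemma takes the place of the standardisation and ribbon hypotheses of [Cu].

**Lemma 2.** *If $P_V\le P_U$, then $\pi_U$ restricts to a $P_V$-equivariant isomorphism from $V$ onto a residue $V'\subseteq U$ with $P_{V'}=P_V$. If moreover $U$ and $V$ have equal rank, then $V'=U$.*

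*Proof.* By Lemma 1(a), $\pi_U$ commutes with $P_V$. This group is transitive on $V$ and acts freely on $A$. So $\pi_U|_V$ is injective, and its image is one $P_V$-orbit. Now apply Lemma 1(b). ∎

## 3. Algorithms as connectivity statements

A *bound* is a computable nondecreasing function $\Phi:\mathbb N\to\mathbb N$ with $\Phi(r)\ge r$. A function $\kappa$ is *$\Phi$-connected* on a residue $R$ if, for every $r$, any two points of $R$ with $\kappa\le r$ are joined by a path in $R$ on which $\kappa\le\Phi(r)$.

For $x\in\widehat A$ and a residue $V$, put
$$\delta_x(p)=d(p,xp),\qquad d_V(p)=d(p,V).$$
Both functions are 2-Lipschitz. Consider the following conditions.

- **(C′)** There is a bound $\Phi$ such that every $\delta_x$ is $\Phi$-connected on $A$.
- **(D′)** There is a bound $\Phi$ such that every $d_V$ is $\Phi$-connected on every residue.

The first half of the next proof is the classical argument of Garside and of Gersten–Short.

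**Lemma 3.** *If $A$ has solvable word problem, then (C) is equivalent to (C′), and (D) is equivalent to (D′).*

*Proof.* Membership in $A_X$ is decidable, since $g\in A_X$ if and only if $g=\pi_X(g)$. We treat both equivalences as statements about an action of $A_X$ on a set $\Omega$ with a size function.

- For (C), take $X=S$, the conjugation action on $\Omega=\widehat A$, and $|x|=\delta_x(1)$.
- For (D), take each $X$ in turn, the set $\Omega$ of all residues, and $|V|=d_V(1)$.

The sets $\Omega_r=\{\omega:|\omega|\le r\}$ are finite and computable. Conditions (C) and (D) say that the orbit relation is decidable and that finite generating sets of stabilisers are computable. Conditions (C′) and (D′) concern the functions $\kappa_\omega(p)=|p^{-1}\cdot\omega|$ on $A_X$.

Suppose these functions are $\Phi$-connected. Form the finite graph on $\Omega_{\Phi(r)}$ with an edge labelled $s$ from $\omega$ to $s^{-1}\cdot\omega$, for $s\in X^{\pm1}$, whenever both ends lie in this set. For $\omega,\omega'\in\Omega_r$, the elements $p$ with $p^{-1}\cdot\omega=\omega'$ are exactly the labels of paths from $\omega$ to $\omega'$. This decides the orbit relation. The fundamental group of the graph supplies generators of the stabiliser.

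Conversely, suppose the algorithms exist. For each $\omega\in\Omega_r$, compute generators of its stabiliser $K$. By testing each point of $\Omega_r$ and then searching, compute finitely many $p_j$ with
$$\{p\in A_X:\kappa_\omega(p)\le r\}=\bigcup_jKp_j.\tag{3}$$
Let $\lambda(r)$ bound the lengths of all the elements computed. Every point of (3) is joined to $1$ by a path staying within $\lambda(r)$ of $K$. On this path $\kappa_\omega\le r+2\lambda(r)$. This suffices, since one of the two given points can be translated to $1$. ∎

**Lemma 4.** *If $A$ satisfies (P) and (D), there is a bound $\Psi$ with the following property. Whenever $d(U,V)\le r$, there is a residue $U'\subseteq U$ such that $P_{U'}=P_U\cap P_V$ and every $p\in U$ with $d_V(p)\le r$ lies within $\Psi(r)$ of $U'$.*

*Proof.* After translation, $U=A_X$ and $d_V(1)\le r$. There are finitely many such pairs. For each, compute generators of $K=P_U\cap P_V$ and the elements $p_j$ in (3).

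By (P) and Lemma 2, some residue $U'\subseteq U$ has stabiliser $K$. We find one by search, because $K\le P_{U'}\le P_V$ can be tested on generators. Choose $u\in U'$, and take $\Psi(r)$ larger than all the distances $d(u,p_j)$ that occur. ∎

**Lemma 5.** *If all irreducible direct factors of $A$ are effective, then $A$ is effective.*

*Proof.* Properties (P) and (D) are checked factor by factor. We prove (C′).

An element $x\in\widehat A$ permutes the factors, and $\delta_x$ is a sum over the cycles of this permutation. So we may assume there is one cycle. After identifying the factors suitably,
$$x(p_1,\dots,p_k)=(yp_k,p_1,\dots,p_{k-1}),$$
where $y$ is an automorphism of the first factor, viewed as a residue.

If $\delta_x(p)\le r$, then $\delta_y(p_1)\le r$, and $p$ lies within $kr$ of $(p_1,\dots,p_1)$. On the diagonal, $\delta_x(q,\dots,q)=\delta_y(q)$. So we move both given points to the diagonal and apply (C′) to $y$. ∎

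## 4. Proof of Theorem B(2)

To verify (C′) or (D′), it suffices to construct sequences with uniformly bounded steps. They can be filled in by geodesics at an additive cost.

### Spherical type

Property (P) is [CGGW, Theorem 9.5]. By [BS], the word problem is solvable, and the order defined by $p\le q\iff p^{-1}q\in A^+$ is a lattice order. It is preserved by $\widehat A$ and by right multiplication by the Garside element $\Delta$, and these two actions commute. The metric
$$\rho(p,q)=\min\{k\ge0:p\Delta^{-k}\le q\le p\Delta^k\}$$
is bi-Lipschitz equivalent to $d$.

Put $\gamma_i(a,b)=a\wedge b\Delta^i$ for $i\ge0$. This sequence runs from $a\wedge b$ to $a$, with steps of $\rho$-length at most one. Together with the sequence $\gamma_i(b,a)$, it joins $a$ to $b$. Monotonicity of the meet gives
$$\rho\big(\gamma_i(a,b),\gamma_i(a',b')\big)\le\max\{\rho(a,a'),\rho(b,b')\}.\tag{4}$$
Taking $(a',b')=(xa,xb)$ proves (C′).

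If $a,b$ lie in a residue $U$, so does $\gamma_i(a,b)$. Indeed, translate so that $U=A_X$ and $a,b\in A_X^+$. Then $1\le\gamma_i(a,b)\le a$, and a prefix of an element of $A_X^+$ lies in $A_X^+$. Applying (4) with $a',b'\in V$ nearest to $a,b$ proves (D′).

### Types $\tilde A_{q-1}$ and $\tilde C_{q-1}$, $q\ge3$

Property (P) is [Ha, Corollary 8.3]. Let $\mathcal B$ be the braid group on $q+1$ strands, and define $\iota:A\to\mathcal B$ as follows.

- In type $\tilde A$, place the punctures at $0$ and at the $q$-th roots of unity. Send the generators to the half-twists along the arcs of the unit circle.
- In type $\tilde C$, place the punctures symmetrically on the real line. Send the generators to $\sigma_1^2,\sigma_2,\dots,\sigma_{q-1},\sigma_q^2$.

Let $\mathrm{Mod}$ be the mapping class group of the sphere with these punctures and $\infty$. The composite $A\to\mathcal B\to\mathrm{Mod}$ is injective with finite-index image [CC]. Hence $A$ has solvable word problem, $A\to\mathrm{Mod}$ is a quasi-isometry, and $\iota$ is a quasi-isometric embedding.

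Each $f\in\operatorname{Aut}(S)$ is conjugation by a rotation $\tilde f$ of the sphere. So $x=(g,f)$ acts on $A\subseteq\mathrm{Mod}$ by $p\mapsto g\tilde fp\tilde f^{-1}$, which is uniformly close to left multiplication by $g\tilde f$.

The group $\mathrm{Mod}$ is semihyperbolic [DMS, HHP]. Thus it has an equivariant family of paths $\gamma(a,b)$ from $a$ to $b$ satisfying the analogue of (4) in the word metric, up to multiplicative and additive constants. Approximating these paths by sequences in $A$ proves (C′).

For $X\subsetneq S$, the group $\iota(A_X)$ has finite index in a parabolic subgroup of $\mathcal B$. In type $\tilde A$, this is because a proper subset of the arcs extends to an embedded chain through all $q+1$ punctures. In type $\tilde C$, it is because $\langle\sigma_1^2,\sigma_2,\dots,\sigma_k\rangle$ is the stabiliser of a puncture in $\langle\sigma_1,\dots,\sigma_k\rangle$.

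Consequently, the image of each proper residue of $A$ is at uniformly bounded Hausdorff distance from a residue of $\mathcal B$. So (D′) for $\mathcal B$ gives (D′) for pairs of proper residues of $A$. If either residue is $A$ itself, the condition is immediate. ∎

## 5. Proof of Theorem B(1)

We use induction on $|S|$. If $S$ is a clique, apply Lemma 5. So assume that $S$ is not a clique and that $A_X$ is effective for every $X\subsetneq S$. Fix one bound $\Phi_0$ that serves for (C′), (D′) and Lemma 4 in all these subgroups.

If $m_{st}=\infty$, then
$$A=A_{S\setminus\{s\}}*_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}}.$$
Let $T=T_{st}$ be the Bass–Serre tree. Its vertices are the residues of types $S\setminus\{s\}$ and $S\setminus\{t\}$. Its edges are the residues of type $S\setminus\{s,t\}$. Membership in the edge group is decidable in each vertex group. So reduced forms solve the word problem in $A$ and compute distances in $T$.

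Every point of $A$ lies in exactly one edge of $T$, and adjacent points lie in a common vertex. Therefore, for a nonempty connected set $Q\subseteq A$, the vertices and edges meeting $Q$ form a subtree $T_Q$.

### 5.1. Property (P)

A *connector* of residues $U,V$ is a residue meeting both that is minimal under inclusion with this property.

**Lemma 6.** *Let $U,V$ be residues in any Artin group, with $U$ of type $X$. All their connectors have the same type $Z$. Put*
$$Y=\{y\in X\setminus Z: m_{yz}=2\text{ for all }z\in Z\}.$$
*If $K=P_U\cap P_V$ is parabolic, then all connectors lie in a single residue of type $Z\cup Y$.*

*Proof.* Choose a connector $M$, of type $Z$. Translate so that $U=A_X$ and $M=A_Z$, and choose $g\in M\cap V$.

No irreducible component $Z_1$ of $Z$ is contained in $X$. Otherwise, let $g_1$ be the $A_{Z_1}$-coordinate of $g$. The smaller residue $g_1A_{Z\setminus Z_1}$ would then meet both $U$ and $V$.

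Let $M'=aA_{Z'}$ be any connector, with $a\in A_X$. By Lemma 1(c), the residue $\pi_M(M')$ meets $U$ and $V$, so it equals $M$. Likewise $\pi_{M'}(M)=M'$. By Lemma 1(b), $Z=wZ'w^{-1}$, where $w$ is shortest in $W_Z\theta(a)W_{Z'}$. The support $J$ of $w$ lies in $X$.

Suppose $z\in Z\setminus J$. We have $zw=wz'$ for some $z'\in Z'$, and comparing supports gives $z'=z$. Hence $w\in W_J\cap zW_Jz=W_{J\cap zJz}$, so $m_{zj}=2$ for every $j\in J$. In particular, the neighbours of $z$ in the Coxeter graph are outside $J$.

Every component of $Z$ has a vertex outside $J$. It follows that $Z\cap J=\emptyset$ and $J\subseteq Y$. Thus
$$Z'=Z,\qquad\theta(a)\in W_{Z\cup Y}.\tag{5}$$

Put $L=A_{Z\cup Y}$ and $\pi=\pi_L$. For $k\in K$, the residue $kM$ is a connector, so (5) gives $\theta(k)\in W_{Z\cup Y}$. By (2), $\pi|_K$ is a homomorphism and $\theta(\pi(K))=\theta(K)$. By Lemma 1(c), $\pi(k)\in U$ and $\pi(k)g=\pi(kg)\in V$. Hence $\pi(K)\le K$.

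Now suppose $K=P_N$ for a residue $N$. By (2), the residue $\pi(N)$ is a single $\pi(K)$-orbit, so $\pi(K)$ is parabolic. By Lemma 2, $\pi(K)=P_{N'}$ for some residue $N'\subseteq N$. The groups $P_{N'}$ and $P_N$ have the same image in $W$, so $N'=N$. Therefore $K=\pi(K)\le L$.

Finally, for the connector $M'=aA_Z$, put $k=a\pi(a)^{-1}\in A_X$. By (2) and (5), $\theta(k)=1$ and $\pi(k)=1$. The residue $kL=aL$ contains $M'$, so $kl\in V$ for some $l\in L$. Then $l=\pi(kl)\in V$ as well, and hence $kV=V$. So $k\in K\le L$, and $M'\subseteq kL=L$. ∎

We now prove that $K=P_U\cap P_V$ is parabolic, for any residues $U,V$ of $A$.

**Case 1: $K$ fixes a vertex of $T$** (compare [MPV]). Then $K$ fixes a vertex $R_0$ of the invariant subtree $T_U$. It also fixes the geodesic $R_0,E_1,R_1,\dots,E_m,R_m$ from $R_0$ to $T_V$. Put
$$E_0=U\cap R_0,\qquad E_{m+1}=V\cap R_m.\tag{6}$$
Then $K=\bigcap_{i=0}^{m+1}P_{E_i}$, and $E_i,E_{i+1}\subseteq R_i$. Property (P) in $R_i$ and Lemma 2 give, successively, residues
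$$U_0=E_0,\qquad U_{i+1}\subseteq E_{i+1},\qquad P_{U_{i+1}}=P_{U_i}\cap P_{E_{i+1}}.\tag{7}$$
So $K=P_{U_{m+1}}$.

**Case 2: $K$ fixes no vertex.** Then $T_U\cap T_V$ contains an edge, since otherwise $K$ would fix the vertex of $T_U$ nearest to $T_V$. Each edge of $T_U\cap T_V$ contains a connector. So, in the notation of Lemma 6, $s,t\notin Z$. Hence every connector lies in an edge of $T_U\cap T_V$.

Let $R$ be a vertex of $T_U\cap T_V$. The connectors contained in $R$ are the connectors of $U\cap R$ and $V\cap R$. Since (P) holds in $R$, Lemma 6 puts them all in one residue $L_R$ of type $Z\cup Y$.

Adjacent vertices of $T_U\cap T_V$ share a connector, so $L=L_R$ is independent of $R$. The group $K$ permutes the connectors and therefore preserves $L$. Thus $K=P_{U\cap L}\cap P_{V\cap L}$.

If $Z=\emptyset$, then $U$ meets $V$ and Lemma 1(c) applies. Otherwise $Z$ and $Y$ are both proper subsets of $S$, so (P) holds in $A_{Z\cup Y}=A_Z\times A_Y$. In both cases $K$ is parabolic.

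### 5.2. Property (D)

We prove (D′). Let $a,b\in U$ and $a',b'\in V$ satisfy $d(a,a')\le r$ and $d(b,b')\le r$. Choose geodesics $[a,a']$ and $[b,b']$.

**Case 1: $T_U$ meets $T_V$.** Three pairwise intersecting subtrees have a common vertex. So $[a,a']$ meets a vertex $R_0$ of $T_U\cap T_V$, and $[b,b']$ meets such a vertex $R_m$. Let $R_0,E_1,\dots,E_m,R_m$ be the geodesic between them, which lies in $T_U\cap T_V$. Put
$$p_0=\pi_{R_0}(a),\qquad p_i=\pi_{E_i}(a)\quad(1\le i\le m),\qquad p_{m+1}=\pi_{R_m}(b).$$
By Lemma 1(a) and (c), the points $p_i,p_{i+1}$ lie in $U\cap R_i$ and within $r$ of $V\cap R_i$. By (D′) in $R_i$, they are joined by a path in $U$ on which $d_V\le\Phi_0(r)$.

Also $d(a,p_0)\le2r$ and $d(b,p_{m+1})\le2r$. So $a$ and $b$ are joined by a path in $U$ on which $d_V\le\max\{3r,\Phi_0(r)\}$.

**Case 2: $T_U$ and $T_V$ are disjoint.** Let $R_0,E_1,\dots,E_m,R_m$ be the shortest path from $T_U$ to $T_V$, and define $E_0,E_{m+1}$ by (6). Both $[a,a']$ and $[b,b']$ meet every vertex and edge of this path. Hence $m\le r+1$. Moreover, $a$ and $b$ lie within $3r$ of each of $E_0,\dots,E_{m+1}$. For $E_0$ and $E_{m+1}$, this follows by projecting $a,b$ to $R_0$ and $a',b'$ to $R_m$.

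Set $r_0=3r$ and $r_{i+1}=3r+\Phi_0(3r+r_i)$. We choose the residues in (7) so that $a$ and $b$ lie within $r_i$ of $U_i$. Given $U_i$, each of $a,b$ lies within $3r$ of a point of $E_{i+1}$, and that point is within $3r+r_i$ of $U_i$. Lemma 4, applied in $R_i$ to the pair $(E_{i+1},U_i)$, then supplies $U_{i+1}$.

The stabiliser of $U_{m+1}$ preserves both $U$ and $V$. It is therefore transitive on the residue $U^*=\pi_U(U_{m+1})$, and $d_V$ is constant on $U^*$. Since $\pi_U$ is 1-Lipschitz and fixes $a$ and $b$, both points lie within $r_{m+1}$ of $U^*$.

Go from $a$ to $U^*$ by a shortest path in $U$, travel inside $U^*$, and go to $b$ in the same way. Along this path $d_V\le r+r_{m+1}$. Since $m\le r+1$, this is bounded by a computable function of $r$.

This proves (D). In particular, Lemma 4 now holds in $A$ itself, with some bound $\Psi$.

### 5.3. Property (C)

The main step is conjugation by elements of a proper parabolic subgroup. Note that $x$ need not preserve the residue in the following lemma.

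**Lemma 7.** *There is a bound $\Theta$ such that every $\delta_x$, for $x\in\widehat A$, is $\Theta$-connected on every proper residue $R$.*

*Proof.* We use induction on the rank of $R$. Rank zero is trivial. Let $a,b\in R$ satisfy $\delta_x\le r$, so both lie within $r$ of $xR$.

Suppose first that $P_R\not\le P_{xR}$. Lemma 4 gives a residue $R'\subsetneq R$ lying within $\Psi(r)$ of both $a$ and $b$. Move $a$ and $b$ to $R'$ along shortest paths in $R$. On these paths $\delta_x\le r+2\Psi(r)$. Now apply the induction hypothesis to $R'$.

Suppose instead that $P_R\le P_{xR}$. The ranks are equal, so Lemma 2 gives $P_R=P_{xR}$. The same lemma shows that $\pi_R:xR\to R$ is a $P_R$-equivariant isomorphism. Hence
$$\bar x=\pi_R\circ x|_R$$
is an automorphism of the residue $R$.

By equivariance, $d(q,\pi_R(q))$ is independent of $q\in xR$. Taking $q=xa$ shows that it is at most $2r$. Therefore, on $R$,
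$$\delta_{\bar x}\le\delta_x\le\delta_{\bar x}+2r.$$
Property (C′) in $R$, applied to $\bar x$, joins $a$ to $b$ by a path on which $\delta_x\le\Phi_0(r)+2r$. ∎

We use the *clique-cube complex* $\mathcal C$. Its vertices are the residues of clique type, and its cubes are the intervals for inclusion. It is a finite-dimensional CAT(0) cube complex ([GP, Theorem 4.2]; see also [CMW]). The group $\widehat A$ acts on $\mathcal C$ preserving inclusion. So a subgroup fixing a point also fixes the largest vertex of the smallest cube containing that point.

Let $e=|\operatorname{Aut}(S)|$, so that $x^e\in A$ for every $x\in\widehat A$. Call $x$ *hyperbolic* if $x^e$ is a hyperbolic isometry of some tree $T_{st}$. This is decidable: for any vertex $v$, an element $h\in A$ is hyperbolic on $T$ exactly when $d_T(v,h^2v)>d_T(v,hv)$.

We now prove (C′). Let $a,b\in A$ satisfy $\delta_x\le r$.

**Case 1: $x$ is hyperbolic.** Say $x^e$ is hyperbolic on $T$. Choose a geodesic $[a,xa]$ and put
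$$Q_a=\bigcup_{i\in\mathbb Z}x^i[a,xa].$$
For $p\in[a,xa]$, we have $d(p,xp)\le d(p,xa)+d(xa,xp)=d(a,xa)$. Thus $Q_a$ is connected and $x$-invariant, and $\delta_x\le r$ on it. Define $Q_b$ in the same way.

The subtrees $T_{Q_a}$ and $T_{Q_b}$ are $x^e$-invariant, so both contain the axis of $x^e$. Any edge $E$ of this axis is a proper residue meeting both $Q_a$ and $Q_b$. Travel from $a$ to $E$ inside $Q_a$, cross $E$ using Lemma 7, and continue to $b$ inside $Q_b$. On this path $\delta_x\le\Theta(r)$.

**Case 2: $x$ is not hyperbolic.** Let $R$ be a minimal $x^e$-invariant residue. Suppose its type contained $s,t$ with $m_{st}=\infty$. Then $x^e$ would fix a vertex $R'$ of the invariant subtree $T_R\subseteq T_{st}$, and $R\cap R'$ would be a smaller invariant residue. So $R$ is a vertex of $\mathcal C$. Hence $x$ has a finite orbit in $\mathcal C$, so it fixes a point, and therefore a vertex.

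There is a bound $\Lambda$, independent of $x$, such that each point with $\delta_x\le r$ lies within $\Lambda(r)$ of an $x$-invariant residue of clique type. To see this, conjugate so that the point is $1$. List the finitely many non-hyperbolic $x$ with $\delta_x(1)\le r$, and search for an invariant residue of clique type for each one.

Choose such residues $R_a$ and $R_b$ within $\Lambda(r)$ of $a$ and $b$. The geodesic between them in $\mathcal C$ is fixed pointwise by $x$. It passes through finitely many open cubes, and of any two consecutive ones, one is a face of the other. Their largest vertices give $x$-invariant residues of clique type
$$R_a=R_0,R_1,\dots,R_m=R_b$$
in which consecutive terms are nested. All are proper, since $S$ is not a clique.

Put $p_i=\pi_{R_i}(a)$ for $0\le i\le m$, and $p_{m+1}=\pi_{R_m}(b)$. Each $\pi_{R_i}$ is 1-Lipschitz and commutes with $x$, so $\delta_x(p_i)\le r$ for all $i$. Consecutive points lie in a common proper residue. By Lemma 7, they are joined by paths on which $\delta_x\le\Theta(r)$.

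Finally, $d(a,p_0)$ and $d(b,p_{m+1})$ are at most $2\Lambda(r)$. Along the corresponding geodesics, $\delta_x\le r+4\Lambda(r)$.

This proves (C′). By Lemma 3, the induction and the proof of Theorem B are complete. ∎

## 6. Virtual braid groups

Let $F$ be a finite Coxeter group with simple roots $\alpha_s$. By [BPT, Theorem 2.3], its virtual Artin group is $A\rtimes F$, where $A$ is the following Artin group.

- The generators are the roots, which $F$ permutes in the usual way.
- A pair of roots of the form $(w\alpha_s,w\alpha_t)$, with $w\in F$, has label $m_{st}$.
- Every other pair has label $\infty$.

**Lemma 8.** *If $F$ has type $A_{n-1}$, $B_n$, $F_4$, $H_3$ or $I_2(m)$, then every irreducible clique of $A$ is of spherical type, type $\tilde A$ or type $\tilde C$.*

*Proof.* In type $A_{n-1}$, view the root $e_i-e_j$ as an arrow $i\to j$. Disjoint arrows have label 2. Arrows $i\to j$ and $j\to k$, with $i\ne k$, have label 3. All other pairs have label $\infty$. So an irreducible clique is a directed path or a directed cycle of length at least three. These have types $A$ and $\tilde A$. This is the only case needed for $VB_n$.

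In general, the cosine matrix of a clique is the Gram matrix of its unit roots, so it is positive semidefinite. Hence an irreducible clique is spherical or affine, and has at most $\operatorname{rank}(F)+1$ vertices. We must exclude $\tilde B_k$ ($k\ge3$), $\tilde D_k$, $\tilde E_k$, $\tilde F_4$ and $\tilde G_2$.

The available labels exclude $\tilde G_2$ in every case. For $I_2(m)$ and $H_3$, the labels and the number of vertices exclude the others.

For $F_4$, use the crystallographic root lengths. Pairs with label 3 have equal lengths, and pairs with label 2 have different lengths. So no clique contains a subdiagram $A_3$, whereas each remaining type does.

For $B_n$, the roots are $\pm e_i\pm e_j$ and $\pm e_i$. Pairs with label 2 have disjoint supports, while pairs with label 3 or 4 have overlapping supports. So no root has three pairwise commuting neighbours, which excludes $\tilde B$, $\tilde D$ and $\tilde E$. An edge labelled 4 contains a short root, and a short root cannot have two commuting neighbours. This excludes $\tilde F_4$. ∎

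**Proof of Theorem A.** Let $G=A\rtimes F$ be one of the groups in the theorem. By Lemma 8 and Theorem B, $A$ is effective.

Two elements of $G$ are conjugate by an element of $A$ exactly when they have the same image in $F$ and their images in $\widehat A$ are conjugate by an element of $A$. So, given $x,y\in G$ and $f\in F$, property (C) decides whether some element of $Af$ conjugates $x$ to $y$. If one exists, we find it by search. This solves the conjugacy problem in $G$.

Taking $y=x$, the elements found, together with generators of $C_A(x)$, generate $C_G(x)$.

Now let $H\le G$ have finite index, and let $x,y\in H$. The set of conjugators from $x$ to $y$ in $G$ is either empty or a computable coset $gC_G(x)$. Whether this coset meets $H$ is a finite computation in the quotient of $G$ by the normal core of $H$. Schreier's method gives generators of $C_H(x)=C_G(x)\cap H$. ∎

**Proof of Theorem C.** The group $VB_n=A\rtimes\mathfrak S_n$ acts transitively on $A$, and the stabiliser of $1$ is $\mathfrak S_n$. So we must show that a finite subgroup $H$ fixes a point of $A$.

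Since $\mathcal C$ is CAT(0), $H$ preserves a residue $R$ of clique type. This residue is a product of irreducible factors, which $H$ permutes. It suffices to find, in one factor from each orbit, a point fixed by the stabiliser of that factor. Transporting these points by $H$ then gives a fixed point of $R$.

The group $\mathfrak S_n$ preserves the direction of arrows. So on a factor given by a directed path, the stabiliser acts through a finite subgroup of a braid group, which is trivial.

On a factor given by a directed $q$-cycle, it acts through a finite subgroup $H'$ of $A(\tilde A_{q-1})\rtimes\mathbb Z/q$. This semidirect product is the subgroup of the group $\mathrm{Mod}$ of §4 fixing each of $0$ and $\infty$ [KP, CC]. The subgroup $H'$ is cyclic, because $A(\tilde A_{q-1})$ is torsion-free.

By Nielsen realisation and uniformisation, $H'$ is realised in a suitable coordinate by the powers of a rotation $z\mapsto\zeta z$ preserving a set of $q$ points of $\mathbb C^*$. Lifting an isotopy of $\mathbb C^*/\langle\zeta\rangle$ moves these points equivariantly to the $q$-th roots of unity. So $H'$ is conjugate into $\mathbb Z/q$ within the semidirect product, and it fixes a point of the factor. ∎

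**Scope.** No complexity bound is claimed. For virtual Artin groups of types $D_n$, $E_n$ and $H_4$, the same proof reduces Theorem A to the effectiveness of the affine Artin groups of types $\tilde D$ and $\tilde E$, which we do not prove.
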